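\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the Multiplicities of Block Sizes in a Random Partition of a Multiset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Integer partitions and set partitions are the two extreme cases of partitions of a multiset. We consider a uniformly random partition of an arbitrary multiset of $n$ elements, with no restriction on the number of letters or on their frequencies. We find a necessary and sufficient condition for a collection of block size multiplicities to be close, in total variation, to its independent model. It extends the theorems of Fristedt, Arratia and Tavar\'e, and Pittel from the two extreme cases to all multisets. We deduce that the maximal multiplicity always behaves as a maximum of independent variables. For $m$ equally frequent letters it has four kinds of limit laws, corresponding to $m\le2$, $m\in\{3,4\}$, $m=5$ and $m\ge6$. The first contains the known law for integer partitions and the last the known law for set partitions. We also show that the number of blocks is always asymptotically a sum of a normal and an independent Gumbel variable, which unifies the theorems of Harper and of Erd\H{o}s and Lehner.
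\end{abstract}

\section{Introduction}

Consider a multiset in which the letter $i$ occurs $r_i$ times, where $r_1\ge\dots\ge r_m\ge1$. Put $\br=(r_1,\dots,r_m)$ and $n=\sum_ir_i$. A block is a nonzero vector $v$ of $m$ nonnegative integers, and its size is $|v|=\sum_iv_i$. A partition of the multiset is an unordered collection of blocks, with repetitions allowed, whose sum is $\br$. The number of partitions is the coefficient of $z^{\br}$ in $\prod_{v\neq0}(1-z^v)^{-1}$, where $z^v=\prod_iz_i^{v_i}$. For $m=1$ we obtain the partitions of the integer $n$, and for $m=n$ those of an $n$-set. If the letters are primes, we obtain the unordered factorizations of an integer; see \cite[Section 7.2.1.5]{K11}.

Let $P$ be the uniform measure on these partitions, and let $\mu(j)$ be the number of blocks of size $j$. We study the sequence $\{\mu(j)\}_{j\ge1}$, together with
$$
M=\max_j\mu(j),\qquad Y=\sum_j\mu(j).
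$$

The two extreme cases have separate histories. For integer partitions, Erd\H{o}s and Lehner \cite{EL41} found that $Y$ has a Gumbel limit. Fristedt \cite{F93} represented the multiplicities as conditioned independent geometric variables. Pittel \cite{P97a}, confirming a conjecture of Arratia and Tavar\'e \cite{AT94}, showed that the conditioning is negligible for sizes much smaller or much larger than $\sqrt n$. Mutafchiev \cite{M05} proved that $M$ behaves as a maximum of independent exponential variables.

For set partitions, Harper \cite{H67} proved that $Y$ is asymptotically normal. Arratia and Tavar\'e \cite{AT94} and Pittel \cite{P97b} approximated the multiplicities of atypical sizes by independent Poisson variables with means $W^j/j!$, where $We^W=n$. Mutafchiev and Savov \cite{MS18} showed that the subsequential limits of the normalized $M$ are the laws of $\max\{Z_1,Z_2-u\}$, with $Z_1,Z_2$ independent standard normal variables and $u\in[0,\infty]$. They explained the contrast with integer partitions by a heuristic argument.

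Between the extremes, the work known to us concerns mainly enumeration, either with a fixed number of letters \cite{W58,B14} or with bounded $r_i$ \cite{B74}, and limit shapes \cite{V96}. Limit laws for weighted partitions, which involve only one linear constraint, are given in \cite{M11,PR22}. A passage from the normal to the Gumbel law in another family of integer partitions appears in \cite{R12}.

Our aim is to treat all multisets at once. We need some notation. Let $q\in(0,1)^m$ solve
\begin{equation}\label{saddle}
\sum_{v\ne0}\frac{q^v}{1-q^v}\,v=\br .
\end{equation}
The solution exists and is unique, since $\br\cdot t-\sum_v\log(1-e^{-t\cdot v})$ is strictly convex on $(0,\infty)^m$ and tends to infinity at the boundary and at infinity. Let $G_v$ be independent, with $\Pb(G_v\ge g)=q^{gv}$ for $g\ge0$, and set
$$
V_j=\sum_{|v|=j}G_v,\qquad k=\prod_{i}\frac1{1-q_i},\qquad w_j=\frac1k\sum_{|v|=j}q^v,\qquad a_i=\frac{q_i}{1-q_i}.
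$$
The $V_j$ are independent, and $\{w_j\}_{j\ge0}$ is a probability distribution. We write $w(B)=\sum_{j\in B}w_j$. Finally, $Z$ and the $Z_j$ are independent standard normal variables, and $\mathcal G$ is an independent standard Gumbel variable minus its mean.

Section~\ref{sec:pre} collects the facts that we need about the independent model. Sections~\ref{sec:one}, \ref{sec:two} and \ref{sec:three} contain the proofs of the following three theorems.

\begin{theorem}\label{thm:one}
There are absolute constants $c,C>0$ such that, for every multiset and every set $B$ of positive integers,
$$
\dtv\big((\mu(j))_{j\in B},(V_j)_{j\in B}\big)\le C\,w(B)^{1/3}+Cn^{-c}.
$$
Conversely, for every $\delta>0$ there is $\delta'>0$ such that this distance is at least $\delta'$ whenever $w(B)\ge\delta$ and $n\ge1/\delta'$.
\end{theorem}

\begin{theorem}\label{thm:two}
As $n\to\infty$, we have $\dtv(M,\max_jV_j)\to0$ uniformly over all multisets.

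Suppose further that $r_1=\dots=r_m$. Write $q_i=e^{-t}$ and $\lambda(z)=\binom{z+m-1}{m-1}/(e^{tz}-1)$. For $m\ge3$ let $\Lambda=\lambda(z_0)$ be the maximum of $\lambda$, taken over real $z\ge1$ if $m\le5$ and over positive integers if $m\ge6$. Put $\Delta^2=\Lambda/(1-e^{-tz_0})$ and $\alpha=-\lambda''(z_0)/(2\Delta)$.

(i) If $m=1$ or $m=2$, then $tM$ converges weakly to $\sup_{j\ge1}\Gamma_j/j$, where the $\Gamma_j$ are independent gamma variables of shape $\binom{j+m-1}{m-1}$.

(ii) If $m=3$ or $m=4$, and $\beta>0$ solves $\beta^3e^{\beta^2}=1/(2\alpha)$, then $P(M\le\Lambda+\Delta(\beta+y/\beta))\to e^{-e^{-y}}$ for every real $y$.

(iii) If $m=5$, then $\alpha$ has a limit $\alpha_5\in(0,\infty)$. Along any sequence on which the fractional part of $z_0$ tends to $f$, the variable $(M-\Lambda)/\Delta$ converges weakly to $\max_{j\in\mathbb Z}\{Z_j-\alpha_5(j-f)^2\}$.

(iv) Let $m\ge6$ vary with $n$ in any way, and let $\Lambda'$ be the second largest of the $\lambda(j)$. Along any sequence on which $(\Lambda-\Lambda')/\Delta\to u\in[0,\infty]$, the variable $(M-\Lambda)/\Delta$ converges weakly to $\max\{Z_1,Z_2-u\}$.
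\end{theorem}

\begin{theorem}\label{thm:three}
There are numbers $\tau=\tau(\br)\ge0$ such that, as $n\to\infty$ and uniformly over all multisets,
$$
\sup_z\Big|P\Big(Y-\sum_j\Eb V_j\le z\Big)-\Pb(\tau Z+a_1\mathcal G\le z)\Big|\to0 .
$$
If $m=1$, then $\tau=0$. If $m\ge2$ and $r_1=O(r_2)$, then $a_1=o(\tau)$, so that $Y$ is asymptotically normal.
\end{theorem}

Some comments are in order. By Theorem~\ref{thm:one}, the independent approximation holds on $B$ if and only if $w(B)\to0$. For integer partitions $w$ is geometric on the scale $\sqrt n$, and for sets it is nearly Poisson with mean $W$. The condition thus covers both classical ranges. We make no attempt to optimize the exponent $1/3$. A formula for $\tau$ is given in Section~\ref{sec:three}.

Theorem~\ref{thm:two} accounts for the contrast observed in \cite{MS18}. For fixed $m$, the smallest sizes have multiplicities of order $t^{-1}$, while the sizes near $1/t$ have multiplicities of order $t^{1-m}$. These orders agree at $m=2$. Near the peak of $\lambda$, consecutive means differ by about $t^{3-m}$, while the fluctuations are of order $t^{(1-m)/2}$. These orders agree at $m=5$. The behavior found for sets therefore begins already with six letters.

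The main obstacle in the proof is that the model is conditioned on up to $n$ linear constraints, too many for a direct local limit theorem. We first show that the constraints on all infrequent letters can be replaced by one constraint on their total. This uses an urn representation in the spirit of Stam \cite{S83} and the Stein--Chen method. Only a small power of $n$ constraints remain, and we treat them by a second moment estimate inside the Fourier integral.

\section{Preliminaries}\label{sec:pre}

Throughout, $n$ is large, and $c,C$ are positive absolute constants that may change from line to line.

An \emph{alphabet} is a finite vector $y$ with entries in $(0,1)$, the largest being $y_1$. Put
$$
y^\ell=(y_i^\ell)_i,\quad p_u(y)=\sum_iy_i^u,\quad h_j(y)=\sum_{|v|=j}y^v,\quad \Pi(y)=\prod_i\frac1{1-y_i}.
$$
The \emph{free model} with alphabet $y$ is the Poisson process of pairs $(v,\ell)$, $\ell\ge1$, with intensity $\nu(v,\ell)=y^{\ell v}/\ell$. We call $(v,\ell)$ a \emph{row} of period $\ell$; it stands for $\ell$ copies of the block $v$. The total number of copies of $v\ne0$ is geometric with ratio $y^v$. Let $X$ be the sum of $\ell v$ over all rows. For $y=q$ we recover the variables $G_v$, we have $\Eb X=\br$, and conditioning on $X=\br$ gives the measure $P$.

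It is convenient to allow rows with $v=0$, although integrals with respect to $\nu$ always exclude them. Then the number $K_\ell$ of rows of period $\ell$ is Poisson with mean $\Pi(y^\ell)/\ell$. Given $\bK=(K_\ell)_{\ell\ge1}$, these rows are independent copies of a vector $\xi^{(\ell)}$ whose coordinates are independent and geometric with ratios $y_i^\ell$. We write $\xi=\xi^{(1)}$ and $s=|\xi|$. For any alphabet we use the notation
$$
a_i=\Eb\xi_i,\quad \sigma_i^2=\Var\xi_i=a_i(1+a_i),\quad \bar s=\Eb s,\quad\sigma^2=\Var s,\quad w_j=\Pb(s=j).
$$

\begin{lemma}\label{lem:par}
For $g=1,2,3$ and $L\ge1$,
\begin{equation}\label{mom}
\int_{\ell\ge L}(\ell v_i)^g\,d\nu\le\frac CL\,\Pi(y)\,\frac{y_i}{(1-y_i)^g}.
\end{equation}
For the alphabet $q$ we have $ka_i\le r_i\le Cka_i$ and $c\sqrt n\le k\le n$, and also
\begin{equation}\label{basic}
p_1\le\log k\le\bar s\le(1+a_1)p_1,\qquad \bar s\le\sigma^2\le(1+a_1)\bar s .
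\end{equation}
\end{lemma}

\begin{proof}
Put $[\ell]_i=1+y_i+\dots+y_i^{\ell-1}$. For each positive integer $g$, keeping only the exponents up to $(\ell-1)/g$ gives
\begin{equation}\label{bracket}
[\ell]_i\ge(\ell/g)\,y_i^{(\ell-1)/g}.
\end{equation}
Since $\Pi(y^\ell)=\Pi(y)/\prod_i[\ell]_i$, we have
\begin{equation}\label{level}
\sum_vy^{\ell v}v_i^g\le6\,\Pi(y)\frac{y_i}{(1-y_i)^g}\cdot\frac{y_i^{\ell-1}}{[\ell]_i^{g+1}},\qquad g=1,2,3 .
\end{equation}
The last factor is $O(\ell^{-g-1})$ by (\ref{bracket}), and (\ref{mom}) follows. The case $g=1$ gives $r_i\le Cka_i$, and the rows of period one give $r_i\ge ka_i$. The inequalities (\ref{basic}) are immediate from $q_i\le\log(1+a_i)\le a_i=q_i(1+a_i)$. Finally, $k\ge\bar s\ge cn/k$ and $n\ge k\bar s\ge k$.
\end{proof}

The distribution $w$ is log-concave, being a convolution of geometric distributions. Put
$$
\rho_j=\frac{w_{j-1}}{w_j},\qquad d_{j,i}=\Eb[\xi_i\mid s=j]-a_i,\qquad D_j=\sum_i\frac{d_{j,i}^2}{\sigma_i^2}.
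$$
The next bounds do not depend on the number of letters.

\begin{lemma}\label{lem:size}
If $\Pi(y)\ge2$, then each moment of $\rho_s$ is bounded by a constant depending only on its order. Moreover, $\sum_{j\in B}w_jD_j\le Cw(B)^{2/3}$ for every $B$.
\end{lemma}

\begin{proof}
We have $h_j\ge y_1h_{j-1}$ and $jh_j=\sum_up_uh_{j-u}\ge p_1h_{j-1}$. Hence $\rho_j\le\min\{1/y_1,j/p_1\}$. If $y_1\ge1/2$, then $\rho_j\le2$. Otherwise $p_1\ge c$ and the cumulants of $s$ are $O(p_1)$, which proves the first claim.

Next, $\Eb[\xi_i\mid s=j]=\sum_{u\ge1}y_i^uw_{j-u}/w_j$. By log-concavity this is nondecreasing in $j$, as in Efron's theorem \cite{E65}. The same formula gives
\begin{equation}\label{rec}
\Eb[\xi_i\mid s=j]=y_i\rho_j\big(1+\Eb[\xi_i\mid s=j-1]\big)\le y_i\rho_j(1+a_i+d_{j,i}).
\end{equation}
Fix $j$. Split $D_j=D^++D^-$ according to the sign of $d_{j,i}$, and let $\phi^\pm=\sum_i\sigma_i^{-2}d_{j,i}^\pm(\xi_i-a_i)$. By monotonicity, $\Eb[\phi^-\mid s\le j]\le-D^-$ and $\Eb[\phi^+\mid s\ge j]\ge D^+$.

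Since $\xi_i\ge0$ and $\Eb\xi_i^2\le2\sigma_i^2$, we have $\log\Eb e^{-\phi^-/2}\le D^-/4$. Jensen's inequality on the event $\{s\le j\}$ gives $D^-\le-4\log\Pb(s\le j)$.

For $0\le z\le(1-y_i)/2$ we have $\log\Eb e^{z(\xi_i-a_i)}\le Cz^2\sigma_i^2$. Put $L=\max_id^+_{j,i}/a_i$. The same argument, applied to $\exp(c\phi^+/(1+L))$, gives $D^+\le-C(1+L)\log\Pb(s\ge j)$. By (\ref{rec}) and $1-y_i\le1/\sigma_i$, we have $L\le\rho_j(1+\sqrt{D^+})$. Thus
$$
D^+\le C(1+\rho_j)^2\big(1-\log\Pb(s\ge j)\big)^2 .
$$
When $j$ has the law $w$, each of $\Pb(s\le j)$ and $\Pb(s\ge j)$ is stochastically larger than a uniform variable. Hence $\Eb D_s^3\le C$, and H\"older's inequality finishes the proof.
\end{proof}

Set $\eps=1/100$. Call a letter \emph{heavy} if $q_i>k^{-\eps}$ and \emph{light} otherwise. Denote the two sets of letters by $H$ and $I$, and put
$$
S=\sum_{i\in I}r_i,\qquad\sigma_0^2=\sum_{i\in I}q_i .
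$$
By Lemma~\ref{lem:par}, $|H|\le k^\eps\log k$, $\sigma_0^2\le\log k$ and $S\asymp k\sigma_0^2$.

We define a second alphabet $x$. The heavy entries of $q$ are kept. Each light entry is replaced by $q_i\sqrt{1-1/r_i}$, and zeros are deleted. We then add $N$ equal entries, also called light, so that the light entries again sum to $\sigma_0^2$. We take $N$ so large that the new entries contribute at most $k^{-2}$ to $p_2(x)$, and that $p_u(x)\le p_u(q)$ for all $u$.

Let $v_0$ and $X_0$ be the sums of the light coordinates of $v$ and $X$. The first three cumulants of $\xi_0^{(\ell)}$ are at most $C\sigma_0^2k^{-\eps(\ell-1)}$. Therefore
\begin{equation}\label{mom0}
\int_{\ell\ge L}(\ell v_0)^g\,d\nu\le CL^{-1}S\log^{g-1}k,\qquad g=1,2,3 .
\end{equation}
We write $\tilde V_j$ for the number of blocks of size $j$ in the free model with alphabet $x$.

\begin{lemma}\label{lem:alph}
We have $h_j(x^\ell)\le h_j(q^\ell)$ for all $j$ and $\ell$, and $\sum_\ell(\Pi(q^\ell)-\Pi(x^\ell))\le C\log k$. In the free model with alphabet $x$, the means of $X_i$, $i\in H$, and of $X_0$ equal $r_i$ and $S$ up to factors $1+O(k^{-1}\log k)$. Finally, $\dtv((V_j)_j,(\tilde V_j)_j)\le Ck^{-c}$.
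\end{lemma}

\begin{proof}
Put $\delta_u=p_u(q)-p_u(x)$. Then $\delta_1=0$ and $0\le\delta_u\le\frac u{2k}\sum_{i\in I}q_i^{u-1}$. So
\begin{equation}\label{delta}
\delta_2\le\sigma_0^2/k,\qquad\sum_{u\ge3}u\delta_u\le Ck^{-1-\eps}\sigma_0^2 .
\end{equation}
All claims but the last follow from (\ref{delta}), from $\Eb X_i=\sum_uy_i^u\sum_{\ell\mid u}\Pi(y^\ell)$, and from
$$
\sum_jh_j(q^\ell)z^j=\exp\Big(\sum_{g\ge1}\delta_{\ell g}\frac{z^g}g\Big)\sum_jh_j(x^\ell)z^j .
$$

The number of rows of size $j$ and period $\ell$ is Poisson with mean $h_j(y^\ell)/\ell$. Passing from $x$ to $q$ adds $\delta_2h_{j-2}(x)/2$ to this mean when $\ell=1$, and $\delta_2h_{j-1}(x^2)/2$ when $\ell=2$. The remaining additions have total mass $O(k^{-c})$. The squared distance between two vectors of independent Poisson variables, with means $\lambda_j\le\lambda_j'$, is at most $\sum_j(\lambda_j'-\lambda_j)^2/\lambda_j$. By Lemma~\ref{lem:size}, this sum is at most $Ck\delta_2^2$ for the two main additions. (If $\Pi(x^2)<2$, the second addition has total mass at most $\delta_2$ and can be discarded.)
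\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

In the free model with alphabet $x$, let
$$
\mathcal R=\{X_i=r_i\text{ for all }i\in H,\ X_0=S\},\qquad\Pb^*=\Pb(\,\cdot\mid\mathcal R).
$$
The proof rests on two propositions. The first removes most of the constraints.

\begin{prop}\label{prop:red}
The law of $(\mu(j))_j$ under $P$ and the law of $(\tilde V_j)_j$ under $\Pb^*$ are at total variation distance at most $Ck^{-c}$.
\end{prop}

Let $\mathcal D=H\cup\{0\}$ if $S>k^{1/4}$, and $\mathcal D=H$ otherwise. Put $d=|\mathcal D|$, and let $\Sigma$ be the covariance matrix of $(X_i)_{i\in\mathcal D}$. Set $b(r)=e^{-r}r^r/r!$. Let $b_*=1$ if $0\in\mathcal D$, and $b_*=b(S)$ otherwise.

\begin{prop}\label{prop:four}
There is an absolute constant $\delta_0>0$ such that the following hold.

(a) $\Pb(\mathcal R)=b_*(2\pi)^{-d/2}(\det\Sigma)^{-1/2}(1+O(k^{-c}))\ge\exp(-Ck^\eps\log^2k)$. The same formula, with $\mathcal D=H$ and $b_*=1$, holds for $\Pb(X_H=\br_H)$ in the free model with alphabet $q$.

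(b) If $w(B)\le\delta_0$, then the laws of $(\tilde V_j)_{j\in B}$ under $\Pb^*$ and $\Pb$ are at distance at most $Cw(B)^{1/3}+Ck^{-c}$.

(c) Suppose that $w(B)\le\delta_0$, or that $B$ consists of all positive integers. Put $\tilde Y=\sum_{j\in B}\tilde V_j$, $\mathbf c=(\Cov(\tilde Y,X_i))_{i\in\mathcal D}$ and $\gamma=\mathbf c^T\Sigma^{-1}\mathbf c$. If $|t|\le k^{-1/3}$ and $t^2\Var\tilde Y\le\log^5k$, then
$$
\Eb^*e^{\ii t\tilde Y}=e^{\gamma t^2/2}\,\Eb e^{\ii t\tilde Y}\,(1+O(k^{-c}))+O(k^{-c}).
$$
\end{prop}

We prove Proposition~\ref{prop:four} first. Until its proof is complete, all notation refers to the alphabet $x$. By Lemma~\ref{lem:alph}, this change of alphabet increases $w(B)$ by a factor of at most $2$.

For $\theta\in[-\pi,\pi]^{H\cup\{0\}}$ put $\theta\cdot v=\theta_0v_0+\sum_{i\in H}\theta_iv_i$, and let $\theta'$ be the restriction of $\theta$ to $\mathcal D$. Define
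$$
\Phi(\theta)=\exp\int(e^{\ii\ell\theta\cdot v}-1)\,d\nu,\qquad
\mathcal C=\{\theta:|\theta_i|\le k^{\eps-1/2}/\sigma_i\text{ for all }i\in\mathcal D\}.
$$
The rows of period one give
\begin{equation}\label{low}
\theta'^T\Sigma\theta'\ge\Pi(x)\Big\{\Big(\sum_i\theta_ia_i\Big)^2+\sum_i\theta_i^2\sigma_i^2\Big\}.
\end{equation}
Here the sums run over all letters of $x$. A light letter carries $\theta_0$ if $0\in\mathcal D$, and zero otherwise.

\begin{lemma}\label{lem:minor}
If $w(B)$ is below a suitable absolute constant, $t$ is real and $\theta\notin\mathcal C$, then
$$
\sum_{v\ne0,\ |v|\notin B}x^v\big(1-\cos(t+\theta\cdot v)\big)\ge ck^{2\eps}/\log k .
$$
\end{lemma}

\begin{proof}
Put $E=B\cup\{0\}$. By Lemma~\ref{lem:size}, $\Pb(s+1\in E)=\Eb[\rho_s;s\in E]\le Cw(E)^{1/2}$. If $2\le g\le1+a_i$ for some letter $i$, then $x_i^g\ge1/4$, and so $\Pb(s+g\in E)\le4w(E)$. For all these $g$, including $g=1$, we thus have $s\notin E$ and $s+g\notin E$ with probability at least $3/4$.

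Suppose that the condition defining $\mathcal C$ fails at $i\in H$. Take $g=\max\{1,\lfloor\min(1+a_i,1/|\theta_i|)\rfloor\}$, so that $x_i^g\ge x_i/4$. Pair each $v$ with the vector obtained by adding $g$ to $v_i$, and use
$$
(1-\cos z)+(1-\cos z')\ge\tfrac12(1-\cos(z-z')).
$$
The sum in the lemma is then at least
$$
ckx_i(1-\cos g\theta_i)\ge c\min\{kx_i,k\sigma_i^2\theta_i^2\}\ge ck^{2\eps}.
$$

Suppose that the condition fails at $i=0$. Group the vectors $v$ according to $(v_0,v_H)$. Increasing $v_0$ by one multiplies the weight of a group by at least $\sigma_0^2/(v_0+1)$. Also $\xi_0\le8\log k$ with probability at least $3/4$. The same pairing gives the lower bound $ck\sigma_0^2\theta_0^2/\log k$.
\end{proof}

Let $\psi=1$ if $0\in\mathcal D$, and $\psi=\exp(S(e^{\ii\theta_0}-1-\ii\theta_0))$ otherwise. In the latter case $\frac1{2\pi}\int\psi\,d\theta_0=b(S)$ and $\int|\psi|\,d\theta_0\le Cb(S)$.

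\begin{lemma}\label{lem:major}
For $\theta\in\mathcal C$ and $L\ge1$,
\begin{equation}\label{cubic}
\int_{\ell\ge L}(\ell\theta'\cdot v)^2d\nu\le k^{5\eps}/L,\qquad\int|\ell\theta'\cdot v|^3d\nu\le k^{-1/12},
\end{equation}
and, with $r_0=S$,
$$
\Phi(\theta)e^{-\ii\theta\cdot\br}=\psi\,e^{-\theta'^T\Sigma\theta'/2}\,(1+O(k^{-c})).
$$
\end{lemma}

\begin{proof}
The bounds (\ref{cubic}) follow from Minkowski's inequality, (\ref{mom}) and (\ref{mom0}). In the third moment, each heavy letter contributes at most $Ck^{-1/6+7\eps/6}$ to the $L^3$ norm. The coordinate $0$, if it is in $\mathcal D$, contributes at most $Ck^\eps S^{-1/6}\log k$. By Lemma~\ref{lem:alph}, $|\theta'\cdot(\Eb X-\br)|\le Cdk^{\eps-1/2}\log^2k$. Taylor's formula now gives the expansion with $\theta'$ in place of $\theta$ and without $\psi$.

Let $0\notin\mathcal D$. The set $\{\ell v_0\ge2\}$ has $\nu$-measure $O(k\sigma_0^4)=O(k^{-1/2})$. The set $\{\ell=v_0=1\}$ has measure $S+O(k^{-1/2})$, and on it $v_H$ is distributed as $\xi_H$. Hence
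$$
\int e^{\ii\ell\theta'\cdot v}(e^{\ii\ell\theta_0v_0}-1)\,d\nu=S(e^{\ii\theta_0}-1)\,\Eb e^{\ii\theta'\cdot\xi}+O(k^{-1/2}).
$$
Since $S\,\Eb|\theta'\cdot\xi|\le k^{1/4}dk^{\eps-1/2}=O(k^{-c})$, this produces the factor $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
(a) We use Fourier inversion. By (\ref{low}), the centered normal law with covariance $\Sigma^{-1}$ gives mass at most $Cde^{-ck^{2\eps}}$ to the complement of $\mathcal C$. So, by Lemma~\ref{lem:major}, the integral over $\mathcal C$ gives the stated main term. This term is at least $\exp(-Ck^\eps\log^2k)$, since every $\Sigma_{ii}$ is at most $k^C$. The remaining integral is negligible by Lemma~\ref{lem:minor}. For the second statement, repeat the argument with the alphabet $q$ and $\theta_0=0$.

(b) Let $\mathcal F$ be generated by the numbers $N_{j,\ell}$ of rows of size $j\in B$ and period $\ell$. Put $\lambda_{j,\ell}=\Eb N_{j,\ell}$. Let $\phi_{j,\ell}(\theta)$ be the mean of $e^{\ii\ell\theta\cdot v}$, and $\bar v_{j,\ell}$ the mean of $(v_i)_{i\in\mathcal D}$, for such a row. Then
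$$
\Eb[e^{\ii\theta\cdot X}\mid\mathcal F]=\exp\Big(\int_{|v|\notin B}(e^{\ii\ell\theta\cdot v}-1)\,d\nu\Big)\prod_{j\in B,\,\ell}\phi_{j,\ell}^{N_{j,\ell}} .
$$
Outside $\mathcal C$, this variable is negligible by Lemma~\ref{lem:minor}. Its mean is $\Phi$, and its variance is $|\Phi|^2(e^A-1)$, where $A=\sum\lambda_{j,\ell}|\phi_{j,\ell}-1|^2$.

Put $\Sigma_B=\sum\lambda_{j,\ell}\ell^2\bar v_{j,\ell}\bar v_{j,\ell}^T$. The inequality $|e^{\ii z}-1-\ii z|\le C|z|^{3/2}$ and (\ref{cubic}) give
\begin{equation}\label{A}
A(\theta)\le C\theta'^T\Sigma_B\theta'+Ck^{-c},\qquad\theta\in\mathcal C .
\end{equation}
When $0\notin\mathcal D$, we have used here that replacing $\theta$ by $\theta'$ changes $\phi_{j,\ell}$ by at most $2\Pb(v_0\ge1\mid j,\ell)$. For $\ell=1$ this probability is at most $\sigma_0^2\rho_j$. So the sum of the squared changes, with weights $\lambda_{j,\ell}$, is $O(k\sigma_0^4)=O(k^{-1/2})$.

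We next bound $\omega=\operatorname{tr}(\Sigma^{-1}\Sigma_B)$. By (\ref{low}) and the Cauchy--Schwarz inequality, the terms with $\ell=1$ contribute at most $\sum_{j\in B}w_j(1+D_j)$. For the other terms, write $x_i=e^{-t_i}$. Then $1/\sigma_i=2\sinh(t_i/2)$, and the superadditivity of $\sinh$ gives $\sum_iv_i^2/\sigma_i^2\le(1-x^v)^2/x^v$. By Jensen's inequality and (\ref{low}), the terms with $\ell\ge2$ contribute at most
$$
\frac1{\Pi(x)}\sum_{|v|\in B}\frac{(1-x^v)^2}{x^v}\sum_{\ell\ge2}\ell x^{\ell v}\le2w(B).
$$
Lemma~\ref{lem:size} now gives $\omega\le Cw(B)^{2/3}$.

If $\delta_0$ is small, (\ref{A}) shows that the integral of $e^A-1$ over $\mathcal C$ against the normal law with covariance $\Sigma^{-1}$ is at most $C(\omega+k^{-c})$, uniformly in any free coordinate $\theta_0$. Fourier inversion, Lemma~\ref{lem:major} and part (a) yield
$$
\Eb\big|\Pb(\mathcal R\mid\mathcal F)-\Pb(\mathcal R)\big|\le C\,\Pb(\mathcal R)\,(\omega+k^{-c})^{1/2}.
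$$
This proves (b), since $\Pb(\mathcal R\mid\mathcal F)/\Pb(\mathcal R)$ is the density of $\Pb^*$ on $\mathcal F$.

(c) Put $z=\ell t\,1_B(|v|)$ and $z'=\ell\theta'\cdot v$. The joint characteristic function of $(\tilde Y,X)$ is
$$
\Eb e^{\ii t\tilde Y}\,\Phi(\theta)\exp\int(e^{\ii z}-1)(e^{\ii\ell\theta\cdot v}-1)\,d\nu .
$$
Outside $\mathcal C$ it is negligible by Lemma~\ref{lem:minor}. Inside $\mathcal C$ we may replace $\theta$ by $\theta'$ in the integral, at the cost of $O(|t|k^{1/4})$. We have
$$
|(e^{\ii z}-1)(e^{\ii z'}-1)+zz'|\le|zz'|\min\{2,|z|+|z'|\}.
$$
Use the second bound for $\ell\le k^{1/5}$, where $|z|\le k^{-2/15}$, and the first bound for larger $\ell$. The Cauchy--Schwarz inequality and (\ref{cubic}) show that the integral equals $-t\,\theta'\cdot\mathbf c+O(k^{-c})$.

Completing the square gives the factor $e^{\gamma t^2/2}$. It shifts the center of the normal law by a vector of $\Sigma$-norm $|t|\sqrt\gamma\le\log^3k$, so the shifted law is still concentrated on $\mathcal C$. Dividing by $\Pb(\mathcal R)$ proves (c).
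\end{proof}

We turn to Proposition~\ref{prop:red}. A geometric variable with ratio $z$ has the law of $\sum_ggN_g$, where the $N_g$ are independent and Poisson with means $z^g/g$. Accordingly, we split each entry of a row of period $\ell$ into \emph{tokens}. A token that adds $g$ to the entry has \emph{weight} $u=\ell g$. Put
$$
\kappa_u=\sum_{\ell\mid u}\ell K_\ell,\qquad\bar\kappa_u=\sum_{\ell\mid u}\Pi(q^\ell).
$$
Then $k\le\bar\kappa_u\le uk$ and $r_i=\sum_u\bar\kappa_uq_i^u$.

Given $\bK$, the numbers of tokens of letter $i$ and weight $u$ are independent and Poisson with means $\kappa_uy_i^u/u$. The variable $X_i$ is the total weight of the tokens of letter $i$. Given these numbers, the tokens are placed independently. A token of weight $u$ goes to a given row of period $\ell\mid u$ with probability $\ell/\kappa_u$, \emph{whatever its letter}.

Let $T_u$ be the number of light tokens of weight $u$, and let $T=(T_u)_u$. We regard $P$ as the free model with alphabet $q$ conditioned on $X=\br$. By the preceding paragraph, it suffices to compare the laws of $\bK$, $T$ and the heavy token counts under $P$ and $\Pb^*$.

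Put $\eta=\eps/4$ and
$$
\mathcal E(\alpha)=\{|K_\ell-\Pi(q^\ell)/\ell|\le\ell k^{1/2+\alpha}\text{ for all }\ell\}.
$$

\begin{lemma}\label{lem:loc}
Under both $P$ and $\Pb^*$, the event $\mathcal E(\eta)$ fails with probability at most $\exp(-ck^{2\eta})$.
\end{lemma}

\begin{proof}
In either free model, Chernoff's bound shows that $\mathcal E(\alpha)$ fails with probability at most $\exp(-ck^{2\alpha})$, for fixed $\alpha\in(0,1/2]$. Likewise $\mathcal E_0=\mathcal E(1/2+\eta/2)$ fails with probability at most $\exp(-ck^{1+\eta/2})$.

Let $\bK\in\mathcal E_0$, and let $i$ be a letter with parameter $q_i\le k^{-\eta}$. Put $\bar X_i=\sum_u\kappa_uq_i^u$. Given $\bK$, compare the characteristic function of $X_i$ with that of a Poisson variable of mean $\bar X_i$. Both have modulus at most $e^{-K_1q_i(1-\cos\theta)}$. Their logarithms differ by at most $\theta^2\sum_{u\ge2}u\kappa_uq_i^u\le C\theta^2k^{1+\eta/2}q_i^2$. If $K_1\ge k/20$, it follows that
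$$
\Pb(X_i=r_i\mid\bK)=e^{-\bar X_i}\bar X_i^{r_i}/r_i!+O\big(k^{\eta/2}q_i\,b(r_i)\big).
$$
If $K_1<k/20$, the conditional mean and variance of $X_i$ are at most $r_i/10$, and Chebyshev's inequality bounds this probability by $1/(8r_i)\le b(r_i)$. Hence
\begin{equation}\label{upper}
\Pb(X_i=r_i\mid\bK)\le b(r_i)(1+Ck^{\eta/2}q_i)\quad\text{on }\mathcal E_0 .
\end{equation}
For a light letter, the same formula gives
\begin{equation}\label{lower}
\Pb(X_i=r_i\mid\bK)\ge b(r_i)(1-Ck^{4\eta/3}q_i)\quad\text{on }\mathcal E(2\eta/3).
\end{equation}

For heavy letters with $q_i\le k^{-\eta}$ we have $b(r_i)\le(2\pi r_i)^{-1/2}$ and $\Sigma_{ii}=r_i(1+O(q_i))$. There are at most $k^\eta\log k$ other heavy letters, and for them we bound the probability by $1$. So, on $\mathcal E_0$,
$$
\Pb(X_H=\br_H\mid\bK)\le\exp(Ck^\eta\log^2k)\prod_{i\in H}(2\pi\Sigma_{ii})^{-1/2}.
$$
By Proposition~\ref{prop:four}(a) and Hadamard's inequality, the last product is at most $k\,\Pb(\mathcal R)$ for the alphabet $x$, and at most $2\,\Pb(X_H=\br_H)$ for the alphabet $q$. This proves the lemma for $\Pb^*$.

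For the alphabet $q$, it shows that the above bounds for the failure of $\mathcal E(2\eta/3)$, $\mathcal E(\eta)$ and $\mathcal E_0$ remain valid, with a smaller $c$, after conditioning on $X_H=\br_H$. By (\ref{lower}), the conditional probability that the light letters also have the right totals is at least
$$
\exp(-Ck^{4\eta/3}\log k)\prod_{i\in I}b(r_i).
$$
On $\mathcal E_0\setminus\mathcal E(\eta)$ we now apply (\ref{upper}) to the light letters. Outside $\mathcal E_0$ we use $\prod_{i\in I}b(r_i)\ge e^{-S}\ge e^{-Ck\log k}$. The claim for $P$ follows.
\end{proof}

\begin{lemma}\label{lem:pois}
Put $\chi_u=\bar\kappa_up_u(x_I)/u$, where $x_I$ is the light part of $x$. For $\bK\in\mathcal E(\eta)$, under both $P$ and $\Pb^*$, the conditional law of $(T_u)_{u\ge2}$ given $\bK$ is within $Ck^{-c}$ of the product of the Poisson laws with means $\chi_u$.
\end{lemma}

\begin{proof}
Fix $\bK$ and put $\zeta=k^{-1/2+\eta}$, so that $\kappa_u=\bar\kappa_u(1+O(u^3\zeta))$.

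We first treat one class of tokens. Its counts $t_u$ are independent Poisson variables with means $\kappa_up_u/u$, conditioned on $\sum_uut_u=r$. We assume that
$$
p_u\le p_1\varrho^{u-1},\qquad\varrho\le k^{-\eps},\qquad r=(1+O(1/k))\sum_u\bar\kappa_up_u .
$$
Under $P$, the light letters form independent classes with $p_u=q_i^u$, $\varrho=q_i$ and $r=r_i$. Under $\Pb^*$, all light tokens form one class with $p_u=p_u(x_I)$, $\varrho=k^{-\eps}$ and $r=S$, by (\ref{delta}).

For $u\ge2$ and any function $F$ of $(t_2,t_3,\dots)$,
\begin{equation}\label{pap}
\Eb[t_uF]=\Eb[c_uF^{+}],\qquad c_u=\frac{\kappa_up_u}u\,\frac{(t_1)_u}{(\kappa_1p_1)^u}.
\end{equation}
Here $F^+$ is $F$ with $t_u$ increased by one, and $(t_1)_u$ is a falling factorial. Apply (\ref{pap}) to $U=r-t_1=\sum_{u\ge2}ut_u$. Since $c_u$ is a nonincreasing function of $U$ and $t_1\le r\le2\kappa_1p_1$, we get
$$
\Eb U\le Cr\varrho,\qquad\Var t_1=\sum_{u\ge2}\big(u\Cov(c_u,U)+u^2\Eb c_u\big)\le Cr\varrho .
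$$
Consequently,
$$
\Eb(t_1)_u=(\Eb t_1)^u+O(u^2r^{u-1}),\qquad\Eb(t_1)_2=(\Eb t_1)^2(1-1/r)+O(r\varrho).
$$
Put $z=\Eb t_1/(\kappa_1p_1)$. The identity $r=\Eb t_1+\sum_{u\ge2}u\Eb c_u$ becomes $r=\sum_{u\ge1}\kappa_up_uz^u+O(\varrho)$. As a function of $z$, this series has derivative at least $\kappa_1p_1$, and it equals $r(1+O(\zeta))$ at $z=1$. Hence $z=1+O(\zeta+\varrho/r)$. For $2\le u\le300$ we obtain
\begin{gather*}
\Eb c_u=\frac{\bar\kappa_up_u}u(1+O(\zeta))+O(\varrho^{u-1}),\qquad\Var c_u\le Ckp_u\varrho^u,\\
\Eb c_2=\frac{\bar\kappa_2p_2}2\Big(1-\frac1r\Big)(1+O(\zeta))+O(\varrho^2).
\end{gather*}

Now let $C_u$ be the sum of the $c_u$ over all classes. Under $\Pb^*$ we use the first formula for $\Eb c_u$. Under $P$ we use the last formula for $u=2$; this is the reason for the definition of $x$. For $u\ge3$ we use the first formula together with (\ref{delta}). In both models,
$$
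\Eb C_u=\chi_u(1+O(\zeta))+O(k^{-\eps}\log k),\qquad\Var C_u\le Ck^{-2\eps}(\chi_u+\log k).
$$
Since $\chi_u\le Ck^{1-\eps}\log k$, it follows that
$$
\min\{1,\chi_u^{-1/2}\}\,\Eb|C_u-\chi_u|\le Ck^{-c}.
$$

The solutions of the Stein--Chen equation for the Poisson law of mean $\chi$ are bounded by $\min\{1,\chi^{-1/2}\}$ \cite[Lemma 1.1.1]{BHJ92}. By (\ref{pap}), the last display therefore bounds the expected distance between the law of $T_u$ given $T_2,\dots,T_{u-1}$ and the Poisson law of mean $\chi_u$. We sum over $u\le300$. The remaining coordinates are negligible, because $\sum_{u>300}(\chi_u+\Eb C_u)\le1/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
In both conditioned models, the rows of period $\ell>n$ are zero. Their numbers are Poisson with means $1/\ell$ and independent of everything else, so we ignore them.

Write down the joint probability of $\bK$, $T$ and the heavy token counts. The factors $\Pi(y^\ell)^{K_\ell}$ from the law of $\bK$ cancel against $\prod_{i,u}e^{-\kappa_uy_i^u/u}$. The light tokens contribute $\prod_u\kappa_u^{T_u}$ times a function of $T$. The heavy tokens contribute the same factor in both models. So the density of $P$ with respect to $\Pb^*$ is a function $F(T)$ of $T$ alone.

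Put $R(\bK)=\Eb^*[F\mid\bK]$. Given $\bK$, the density of one conditional law of $T$ with respect to the other is $F(T)/R(\bK)$. Recall that $T_1$ is determined by the other coordinates. By Lemma~\ref{lem:pois} and Markov's inequality, for each $\bK\in\mathcal E(\eta)$ we have $F(T)/R(\bK)=1+O(k^{-c})$ outside a set of measure $O(k^{-c})$ for the product Poisson law. That law does not depend on $\bK$. So any two values of $\bK$ in $\mathcal E(\eta)$ share a value of $T$ for which this estimate holds. Thus $R$ is constant on $\mathcal E(\eta)$ up to a factor $1+O(k^{-c})$.

By Lemma~\ref{lem:loc}, $R=1+O(k^{-c})$ on $\mathcal E(\eta)$, and the two laws of $\bK$ are within $Ck^{-c}$. Lemma~\ref{lem:pois} gives the same bound for the conditional laws of $T$. Given $\bK$, the heavy tokens are independent of $T$ and have the same law in both models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
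The upper bound follows from Proposition~\ref{prop:red}, Proposition~\ref{prop:four}(b) and Lemma~\ref{lem:alph}, since $k\ge c\sqrt n$.

For the converse, let $w(B)\ge\delta$. Constants may now depend on $\delta$. The variable $s$ has an independent geometric summand of ratio $q_1$. In another decomposition it has an independent Poisson summand of mean $p_1$. By (\ref{basic}),
\begin{equation}\label{maxw}
\max_jw_j\le\min\{1/(1+a_1),\,Cp_1^{-1/2}\}\to0 .
\end{equation}
We also have $\Pb(s\le c\bar s)\le\delta/2$ for a small $c$. This follows from Chebyshev's inequality if $\bar s/(1+a_1)$ is large, and from (\ref{maxw}) otherwise. After passing to a subset of $B$, we may assume that $c\le w(B)\le\delta_0$ and that $j\ge c\bar s$ on $B$.

Then $\tilde Y$ is a sum of independent geometric variables with ratios at most $1-c$. It is asymptotically normal, with variance of order $k$. Moreover, $\Cov(\tilde Y,|X|)\ge\sum_{j\in B}jh_j(x)\ge ck\bar s$, while
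$$
\Var|X|\le\sum_v\frac{q^v|v|^2}{(1-q_1^{|v|})^2}\le k\,\Eb(s+1+a_1)^2\le Ck\bar s^2 .
$$
If $0\notin\mathcal D$, removing $X_0$ from $|X|$ does not affect these estimates, by (\ref{mom0}). Hence $\gamma\ge c\Var\tilde Y$. By Proposition~\ref{prop:four}(c) with $t=(\Var\tilde Y)^{-1/2}$, the characteristic functions of $\tilde Y$ under $\Pb^*$ and $\Pb$ differ by at least $c$. Proposition~\ref{prop:red} and Lemma~\ref{lem:alph} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We return to the alphabet $q$. Put $\lambda_j=\Eb V_j=\sum_\ell h_j(q^\ell)$. Since $V_j$ is a sum of independent geometric variables with ratios at most $q_1^j$, Bernstein's inequality gives
\begin{equation}\label{bern}
\Pb(|V_j-\lambda_j|\ge z)\le2\exp\Big(-\frac{c(1-q_1^j)z^2}{\lambda_j+z}\Big).
\end{equation}
Sizes $j>n$ can be ignored, since $\sum_{j>n}\Pb(V_j>0)\le k\,\Eb s^2/n^2=O(1/k)$. Set
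$$
J=k^{-1/10}a_1,\quad\lambda_*=\max_{j>J}\lambda_j,\quad B=\{j\ge1:j\le J\text{ or }\lambda_j\ge(1-k^{-1/20})\lambda_*\}.
$$

\begin{lemma}\label{lem:flat}
Uniformly over all multisets, $w(B)\to0$.
\end{lemma}

\begin{proof}
By (\ref{maxw}), $\Pb(s\le za_1)\le z+o(1)$ for each $z>0$. In particular, the sizes $j\le J$ are negligible. Suppose that $w(B)\ge c$ along a sequence of multisets. We pass to subsequences freely.

First let $p_1\to\infty$. For $j>za_1$ we have $\lambda_j-h_j(q)\le h_j(q^2)/(1-q_1^j)\le C_zh_j(q^2)$. Also $\Pi(q^2)\le ke^{-p_1/2}=o(k)$. So $\lambda_j\sim kw_j$ outside a set of $w$-measure $o(1)$. By unimodality, $w_j$ is then constant, up to a factor $1+o(1)$, on an interval whose measure is bounded below. Hence a weak limit of $(s-\bar s)/\sigma$ has an atom, or has a constant positive density on some interval.

If $\sigma_1/\sigma\to0$, the limit is normal by Lyapunov's theorem, which is a contradiction. Otherwise the limit is the law of $c_1E+U$, where $c_1>0$, $E$ is standard exponential, and $U$ is independent of $E$. The variable $U$ is constant or has a log-concave density $g$. The first alternative is clearly impossible. In the second, the density $f$ of the limit satisfies $f+c_1f'=g$. If $f$ is constant on an interval, then $g=f$ there, and log-concavity forces this value to be $\sup g$. But $f$ is an exponential average of $g$, so $f<\sup g$ everywhere.

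Now let $p_1$ be bounded. Then $a_1\to\infty$ by (\ref{basic}), and boundedly many letters have $a_i\ge1$. So $s/a_1$ converges to a finite sum of independent exponential variables. The density $f$ of this sum is an exponential polynomial on $(0,\infty)$. Similarly, $|\xi^{(\ell)}|/a_1$ has the limiting density $\ell f(\ell z)$. By log-concavity, the corresponding local limit theorems hold locally uniformly in $z>0$.

We may assume that $\ell\,\Pi(q^\ell)/k\to\omega_\ell\in[0,1]$ for every $\ell$; here $\omega_1=1$. Since $h_j(q^\ell)\le q_1^{(\ell-1)j}h_j(q)$, dominated convergence gives
$$
a_1\lambda_{\lfloor za_1\rfloor}/k\to\sum_\ell\omega_\ell f(\ell z),
$$
locally uniformly in $z>0$. The limit is positive and real analytic, and it vanishes at infinity. Its level sets therefore have measure zero. This contradicts $w(B)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
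We claim that there is a threshold $z$ such that
\begin{equation}\label{thr}
\Pb\Big(\max_{j\in B}V_j>z\Big)\to1,\qquad\Pb(V_j\ge z)\le2\exp(-ck^{1/5})\quad\text{for }j\notin B .
\end{equation}
For $j>J$ we have $1-q_1^j\ge ck^{-1/10}$. If $\lambda_*\ge k^{2/5}$, then (\ref{bern}) gives (\ref{thr}) with $z=(1-k^{-1/20}/2)\lambda_*$.

If $\lambda_*<k^{2/5}$, take $z=2k^{2/5}$. The second claim again follows from (\ref{bern}). Chebyshev's inequality gives $\lambda_*\ge ck/\sigma$, so that $a_1\ge k^{1/2}$ by (\ref{basic}). Thus $1\in B$. The variable $V_1$ has a geometric summand of mean $a_1$, and the first claim follows.

By Lemma~\ref{lem:alph}, $\tilde V_j$ is stochastically smaller than $V_j$. So Proposition~\ref{prop:four}(a) and (\ref{thr}) give $\Pb^*(\max_{j\notin B}\tilde V_j\ge z)\to0$. By Proposition~\ref{prop:red}, the same holds for the $\mu(j)$. Theorem~\ref{thm:one} and Lemma~\ref{lem:flat} now prove the first assertion.

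It remains to study $\max_jV_j$ when all $q_i$ equal $q=e^{-t}$. In this case $V_j$ is a sum of $\binom{j+m-1}{m-1}$ independent geometric variables of ratio $q^j$, and $\lambda_j=\lambda(j)$.

(i) Represent each geometric variable as $\lfloor E/(jt)\rfloor$, with $E$ standard exponential. Then $tV_j\le\Gamma_j/j$, and $tV_j\to\Gamma_j/j$ as $t\to0$. Hence the suprema converge. The limit is finite by the law of large numbers and exponential tail bounds.

(ii), (iii) Let $3\le m\le5$. The function $t^{m-1}\lambda(z/t)$ converges to $z^{m-1}/((m-1)!\,(e^z-1))$, uniformly on $[c,\infty)$ and locally together with its derivatives. The logarithm of the limit has a negative second derivative, and the limit vanishes at $0$ and $\infty$. Therefore $tz_0$, $t^{m-1}\Lambda$ and $t^{(m-5)/2}\alpha$ have positive finite limits.

In the window $|j-z_0|\le\alpha^{-1/2}\log(1/t)$ we have
$$
(\Lambda-\lambda_j)/\Delta=\alpha(j-z_0)^2+O(t^c),\qquad\Var V_j=\Delta^2(1+O(t^c)).
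$$
The other sizes are negligible by (\ref{bern}). Indeed, for $jt\ge c$ they satisfy $\Lambda-\lambda_j\ge c\Delta\log^2(1/t)$. For $jt<c$ we have $\lambda_j\le\Lambda/2$ and $(1-q^j)\Lambda\ge c/t$.

If $m=5$, the central limit theorem applies jointly to any fixed number of sizes around $z_0$. By (\ref{bern}), the rest of the window has an arbitrarily small effect. This proves (iii).

If $m=3$ or $4$, then $\alpha\to0$. Put $z=\beta+y/\beta$. By Cram\'er's theorem on moderate deviations \cite[Chapter VIII]{P75}, summing over the window,
$$
\sum_j\Pb(V_j>\Lambda+\Delta z)\sim\sum_j\Pb\big(Z>z+\alpha(j-z_0)^2\big)\sim\frac{e^{-z^2/2}}{\sqrt{2\alpha z^3}}\to e^{-y}.
$$
The terms tend to zero uniformly, so (ii) follows by independence.

(iv) Write $a=q/(1-q)$. Since $k\to\infty$, we have $mq\ge5$ for large $n$. Also $1+a\le k^{1/6}$ and $\sigma^2=ma(1+a)\le k^{1/3}\log k$. Thus
$$
\Lambda\ge ck/\sigma\ge k^{4/5},\qquad\Lambda/\sigma^4\ge k^{1/7},\qquad\lambda_1+\lambda_2\le k^{1/5}.
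$$
The ratio $\lambda_{j+1}/\lambda_j$ lies between $q(m+j)j/(j+1)^2$ and $q(m+j)/(j+1)$. So $z_0\asymp ma\to\infty$, and $1-q^j\ge c$ for $j\ge z_0/2$. For $j\ge3$,
$$
\log\frac{\lambda_{j-1}\lambda_{j+1}}{\lambda_j^2}\le-\frac{m-1}{(j+1)(m+j-1)}+\frac1{j^2-1}\le-\frac{m-1}{5(j+1)(m+j-1)}.
$$
The right side is of order $-\sigma^{-2}$ when $j\asymp z_0$.

It follows that the two largest means occur at adjacent sizes, and that every other mean is at most $\Lambda(1-c/\sigma^2)$. For $j<z_0/2$ we even have $\lambda_j\le(1-c)\Lambda$, while $1-q^j\ge k^{-1/6}$. By (\ref{bern}), with probability tending to one, all $V_j$ except the two leading ones are below $\Lambda-k^c\Delta$. The two leading variables are independent and asymptotically normal. Their variances are at most $(1+o(1))\Delta^2$, and both are asymptotic to $\Delta^2$ if $u<\infty$. This proves (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

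We work with the alphabet $x$, arranged in decreasing order, and put $a_2=0$ if it has only one letter. The values of $a_1$ for $q$ and $x$ agree unless both are below $1$. The same is true of $a_2$.

Let $\tilde Y=\sum_j\tilde V_j=Y_1+Y_2$, where $Y_1$ counts the blocks containing only the first letter. By Lemma~\ref{lem:alph}, $\Eb\tilde Y=\sum_j\Eb V_j+O(\log k)$. With $\gamma$ as in Proposition~\ref{prop:four}(c), define
$$
\tau_*^2=\Var\tilde Y-\gamma=\min_{\theta'}\int\ell^2(1-\theta'\cdot v)^2d\nu,\qquad\tau^2=(\tau_*^2-\Var Y_1)^+ .
$$

\begin{lemma}\label{lem:var}
We have $\tau_*^2\ge ck/\log k$, $\gamma\le Ck\log^3k$ and $1+a_2=o(\tau_*)$. The third cumulant of $Y_2$ is $o(\tau_*^3)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Eb(1-\theta'\cdot\xi^{(\ell)})^2\ge1/(1+p_\ell)$. Hence
\begin{equation}\label{tau}
\tau_*^2\ge\sum_\ell\ell\Big(\frac{\Pi(x^\ell)}{1+p_\ell}-1\Big)^+\ge\frac{ck}{1+p_1}.
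\end{equation}
From (\ref{level}) and (\ref{bracket}), for every letter $i$,
$$
\Cov(\tilde Y,X_i)\le Cka_i\sum_\ell x_i^{(\ell-1)/2}/\ell\le Cka_i\log k .
$$
Then (\ref{low}) gives $\gamma\le Ck\log^2k\sum_ia_i^2/\sigma_i^2\le Ck\log^3k$.

For $i\ge2$ we have $\Pi(x^\ell)\le k/[\ell]_i^2$, because $x_1\ge x_i$. So the third cumulant of $Y_2$ is at most
$$
\sum_\ell\ell^2\,\Pi(x^\ell)\sum_{i\ge2}x_i^\ell\le Ck\sum_{i\ge2}x_i\sum_\ell x_i^{(\ell-1)/2}\le Ckp_1(1+a_2).
$$
Since $k\ge c(1+a_2)^2e^{p_1}$ and $p_1\ge c$, both remaining claims follow once we show that $kp_1(1+a_2)=o(\tau_*^3)$. By (\ref{tau}), the ratio of the two sides is at most $C(1+p_1)^{5/2}(1+a_2)/\sqrt k$. This tends to zero, except along sequences on which $p_1$ is bounded and $k\asymp a_2^2$. On such a sequence $\Pi(x^\ell)\ge(a_2/\ell)^2$. The terms with $\ell\le\sqrt{a_2}$ in (\ref{tau}) then give $\tau_*^2\ge ca_2^2\log a_2$, which suffices.
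\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
It is enough to argue along subsequences. If $a_1$ is bounded, then $\Var Y_1=O(1)=o(\tau_*^2)$.

If $a_1\to\infty$, the representation by exponential variables $E_j$ used in Section~\ref{sec:two} shows that $(Y_1-\Eb Y_1)/a_1$ converges in $L^2$ to $\sum_j(E_j-1)/j$. This sum has the law of $\mathcal G$. Keeping only the blocks of the first letter in the definition of $\tau_*$, we also get
$$
\tau_*^2\ge\min_{\theta_1}\sum_j\frac{x_1^j(1-\theta_1j)^2}{(1-x_1^j)^2}=\Var Y_1-O(a_1\log^2a_1).
$$
In both cases we may therefore assume that $\Var Y_1/\tau_*^2\to b\in[0,1]$.

Fix a real $z$. By Lemma~\ref{lem:var}, Proposition~\ref{prop:four}(c) applies with $t=z/\tau_*$. Expanding the compound Poisson exponent of $Y_2$ to third order gives
$$
\Eb^*e^{\ii t(\tilde Y-\Eb\tilde Y)}=\Eb e^{\ii t(Y_1-\Eb Y_1)}\exp\Big(-\frac{t^2}2(\tau_*^2-\Var Y_1)\Big)+o(1).
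$$
By Proposition~\ref{prop:red}, $(Y-\sum_j\Eb V_j)/\tau_*$ converges weakly to $\sqrt{1-b}\,Z+\sqrt{6b}\,\mathcal G/\pi$. The variable $(\tau Z+a_1\mathcal G)/\tau_*$ has the same limit. The limiting law is continuous, so the distribution functions converge uniformly.

If $m=1$, then $\tilde Y=Y_1$ and $\tau=0$. If $r_1=O(r_2)$, then $a_1=O(1+a_2)=o(\tau_*)$ by Lemmas~\ref{lem:par} and~\ref{lem:var}, and so $\tau\sim\tau_*$. This completes the proof.
\end{proof}

\end{document}
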